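# One least fixpoint suffices: a short proof of the μ/ν dichotomy on data words

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colcombet and Manuel proved that, on finite and infinite data words, satisfiability is undecidable for the least-fixpoint fragment of the μ-calculus and decidable for the greatest-fixpoint fragment. We give a short proof. A single least fixpoint forces the class successor to be a shift $i\mapsto i+k$. This yields an explicit reduction from the halting problem that has one fixpoint operator, has no negation, and works unchanged on infinite words. For decidability we reduce directly to reachability in vector addition systems.

## 1. The theorem and what is new

### Definitions

A *data word* is a nonempty finite or infinite sequence $(a_0,d_0)(a_1,d_1)\cdots$. The letters $a_i$ come from a finite alphabet and the data values $d_i$ from an infinite set. A *class* is a maximal set of positions with the same value. The *class successor* $c(i)$ is the least $j>i$ with $d_j=d_i$, if there is one.

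Thus **$c$ is a partial injection with $c(i)>i$**. Every such partial injection arises from a data word: give each maximal $c$-chain its own value. An equation involving $c$ always asserts that both sides are defined.

Formulas are given by
$$\varphi::=A\mid\neg A\mid x\mid\varphi\wedge\varphi\mid\varphi\vee\varphi\mid X^m\varphi\mid Y^m\varphi\mid\mu x.\varphi\mid\nu x.\varphi\qquad(m\in\{g,c\}).$$
The formulas $X^g\varphi$, $Y^g\varphi$, $X^c\varphi$, $Y^c\varphi$ hold at $i$ if, respectively, the position $i+1$, $i-1$, $c(i)$, $c^{-1}(i)$ exists and satisfies $\varphi$. The atoms $A$ are:

- the letters;
- $\mathsf{first}^g$ and $\mathsf{last}^g$, true at the first and last position of the word;
- $\mathsf{first}^c$ and $\mathsf{last}^c$, true at the first and last position of a class;
- $\mathcal S$, true at $i$ if $c(i)=i+1$, and $\mathcal P$, true at $i$ if $c(i-1)=i$.

A formula $\varphi(x)$ defines a monotone map $F$ on sets of positions. Then $\mu x.\varphi$ denotes the least $Z$ with $F(Z)\subseteq Z$, and $\nu x.\varphi$ the greatest $Z$ with $Z\subseteq F(Z)$. Both are fixpoints of $F$. A word satisfies a sentence if position $0$ does. The *μ-fragment* omits $\nu$, and the *ν-fragment* omits $\mu$.

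A *data automaton* [4] runs a nondeterministic letter-to-letter transducer on the letters, marked with the truth values of $\mathcal P$ and $\mathcal S$. A finite automaton must then accept the restriction of the output to each class. Infinite words and infinite classes use Büchi acceptance.

**Theorem.** *The following hold over finite data words and over infinite data words.*

**(A)** *Satisfiability of the μ-fragment, and hence of the full logic, is undecidable. This holds already for negation-free sentences with one occurrence of $\mu$.*

**(B)** *Every sentence of the ν-fragment translates effectively into an equivalent data automaton. Satisfiability of the ν-fragment is decidable.*

### Previous work

Apart from the second sentence of (A), this is the main theorem of Colcombet and Manuel [1, Theorem 3.6, Corollary 3.7, Theorem 3.8]; see also [2, 3]. Those papers also study smaller fragments, which are not treated here.

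The simplest earlier proof known to me is that of [1]. For (A) it has four stages:

1. Express that data equality is a bijection between two sets of positions.
2. Show that this bijection fails to be increasing exactly when an auxiliary relation has an infinite chain. Express this with eight nested fixpoints, counting temporal abbreviations. Turn the least fixpoints into greatest ones using finiteness of the word, and dualize.
3. Encode Post's correspondence problem, using the definability of regular languages in the μ-fragment.
4. Relativize the result to a finite prefix to handle infinite words.

For (B), it labels positions by maximal consistent subsets of a closure under negation and fixpoint unfolding. It then invokes the emptiness theorems for data automata on finite and infinite words [4].

### What is new

The main simplification is in (A). The four stages are replaced by Lemma 1, whose proof rests on the injectivity of $c$, and the usual local rule of a Turing machine. The reduction formula is written out in full and serves both finite and infinite words. The result is also sharper. One occurrence of $\mu$ is optimal, since by (B) sentences with none are decidable.

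The proof of (B) streamlines known ideas: guessing post-fixpoints [1], tilings of data words [7], and counting pending class edges [4]. It needs no negation closure, no unfolding, and no theorem about data automata. Its one deep input is the decidability of reachability in vector addition systems. The earlier proof also rests on this, and Section 4 shows that it is unavoidable.

Forcing a grid by a fixpoint over injective relations has a precedent in work of Bonatti and Peron on a different logic [6]. An injectivity argument is also used to define $\mathcal S$ in [1, Proposition 3.4], following [5].

## 2. Proof of (A)

Put $\mathsf{one}=Y^g\mathsf{first}^g$, which holds exactly at position $1$. Put $\Diamond=X^cY^gY^c$, so that
$$\Diamond\psi\text{ holds at }j\iff c(j)=c(i)+1\text{ for some }i\text{ satisfying }\psi .$$
For a sentence $\theta$, define
$$G(\theta)=\mu x.\ \theta\wedge\big(\mathsf{one}\vee(Y^gx\wedge\Diamond x)\big).$$

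**Lemma 1.** *In any data word, $G(\theta)$ holds at $n$ if and only if $n\ge1$, $\theta$ holds at $1,\dots,n$, and $c(j)=c(j-1)+1$ for $2\le j\le n$.*

*Proof.* Let $I$ be the set of such $n$. It is an initial segment of $\{1,2,\dots\}$. By induction on $n$, the least fixpoint contains every $n\in I$.

For the converse it suffices to show $F(I)\subseteq I$, where $F$ is the map defined by the body of $G(\theta)$. Suppose $n\in F(I)\setminus I$. Then $\theta$ holds at $n$, so $n\neq1$. Hence $n-1\in I$, which gives $I=\{1,\dots,n-1\}$, and $c(n)=c(i)+1$ for some $i\in I$. If $i<n-1$, then $c(n)=c(i+1)$, contradicting injectivity. So $i=n-1$ and $n\in I$, again a contradiction. ∎

Call a data word an *$(n,k)$-grid*, where $n,k\ge1$, if
$$c(i)=i+k\quad(1\le i\le n),\qquad c(0)=n+k+1 .$$
The edge from $0$ is a pointer: it makes $\Diamond$ lead from $0$ to $n$. Lemma 1 therefore gives:

> (∗) A word satisfies $\Diamond(\psi\wedge G(\theta))$ if and only if, for some $n$ and $k$, it is an $(n,k)$-grid in which $\theta$ holds at $1,\dots,n$ and $\psi$ holds at $n$.

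In an $(n,k)$-grid, a position $j\le n$ has class predecessor $j-k$ if $j>k$, and has none otherwise. Indeed, any class predecessor of $j$ lies in $\{0,\dots,n\}$, where $c$ is known.

### The machine

Let $M$ be a deterministic Turing machine. It starts on the leftmost cell of a blank one-way infinite tape and never moves off the left end. It is undecidable whether such a machine halts.

Our alphabet $\Gamma$ consists of the tape symbols, the pairs (state, tape symbol), and a separator $\#$. Let $b$ be the blank, $s$ the pair (initial state, $b$), and $H$ the set of pairs with a halting state.

Let $\delta:\Gamma^3\to\Gamma$ be the usual local rule, which gives the next content of the middle one of three adjacent cells. Halted configurations stay unchanged. The separator acts as a headless cell that never changes: $\delta(\alpha,\#,\gamma)=\#$. So a head that steps onto $\#$ disappears.

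For $k\ge2$, define an infinite word $u^k=u_0u_1\cdots$ by
$$u_0=\#,\qquad u_1\cdots u_k=\#\,s\,b^{k-2},\qquad u_j=\delta(u_{j-k-1},u_{j-k},u_{j-k+1})\quad(j>k).$$
Cut $u_1u_2\cdots$ into blocks of length $k$. As long as the head stays on the first $k-1$ cells, the blocks are the successive configurations of $M$ on those cells, each preceded by $\#$. Once the head leaves them, no later block contains a head. Hence

> (∗∗) $M$ halts if and only if some $u^k$ contains a letter of $H$.

### The formula

Define
$$\theta=\mathsf{one}\ \vee\ Y^g\mathsf{one}\ \vee\ (\mathsf{first}^c\wedge b)\ \vee\bigvee_{\alpha,\beta,\gamma\in\Gamma}\Big(\delta(\alpha,\beta,\gamma)\wedge Y^c(Y^g\alpha\wedge\beta\wedge X^g\gamma)\Big),$$
$$\Phi_M=X^g\big(\#\wedge X^g(s\wedge\mathsf{first}^c)\big)\ \wedge\ \Diamond\Big(\big(\textstyle\bigvee_{h\in H}h\big)\wedge G(\theta)\Big).$$
The sentence $\Phi_M$ has one fixpoint operator and no negation.

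Consider an $(n,k)$-grid with $k\ge2$ and $a_1a_2=\#s$, and a position $1\le j\le n$. There $\theta$ is true if $j\le2$. It says $a_j=b$ if $3\le j\le k$. It says $a_j=\delta(a_{j-k-1},a_{j-k},a_{j-k+1})$ if $j>k$. Thus
$$\theta\text{ holds at }1,\dots,n\iff a_1\cdots a_n=u^k_1\cdots u^k_n. \tag{1}$$
The letter $a_0$ is irrelevant here because $a_1=\#$.

**If $\Phi_M$ has a finite or infinite model, then $M$ halts.** By (∗), the model is an $(n,k)$-grid with $a_n\in H$ and with $\theta$ true at $1,\dots,n$. The first conjunct of $\Phi_M$ gives $a_1a_2=\#s$ and $c(1)\ne2$, so $k\ge2$. By (1), $u^k_n\in H$. By (∗∗), $M$ halts.

**If $M$ halts, then $\Phi_M$ has both finite and infinite models.** Choose $k$ and $n$ with $u^k_n\in H$. Take the letters $u^k_0\cdots u^k_{n+k+1}$. Give the first and last positions the value $k$, and every other position $i$ the value $i\bmod k$. This word and all its extensions are $(n,k)$-grids that satisfy the first conjunct of $\Phi_M$. By (1) and (∗), they satisfy the second.

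This proves (A). ∎

## 3. Proof of (B)

### From formulas to tilings and data automata

Fix a sentence $\varphi$ of the ν-fragment. Rename variables so that each variable $x$ has a unique binder $\nu x.\psi_x$. A *tile* is a set $t$ of atoms, variables of $\varphi$ and subformulas of $\varphi$ that contains exactly one letter and obeys these rules:

- If $\neg A\in t$, then $A\notin t$.
- If $t$ contains a conjunction, it contains both conjuncts. If it contains a disjunction, it contains a disjunct.
- If $\nu x.\psi_x\in t$, then $x\in t$. If $x\in t$, then $\psi_x\in t$.
- If $X^m\psi\in t$, then $\mathsf{last}^m\notin t$. If $Y^m\psi\in t$, then $\mathsf{first}^m\notin t$.

For $m\in\{g,c\}$, write $t\to_m t'$ if $\mathsf{last}^m\notin t$, $\mathsf{first}^m\notin t'$, and for all $\psi$,
$$X^m\psi\in t\Rightarrow\psi\in t',\qquad Y^m\psi\in t'\Rightarrow\psi\in t .$$
A *tiling* of a data word assigns a tile $t_i$ to each position $i$ so that:

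- $\varphi\in t_0$;
- the atoms in $t_i$ are exactly those true at $i$;
- $t_i\to_g t_{i+1}$ and $t_i\to_c t_{c(i)}$ whenever these positions exist.

**Lemma 2.** *A data word satisfies $\varphi$ if and only if it has a tiling.*

*Proof.* Write $[\![\psi]\!]_V$ for the set defined by $\psi$ under a valuation $V$ of the variables.

Suppose the word satisfies $\varphi$. Define $V(x)=[\![\nu x.\psi_x]\!]_V$, working from the outermost binders inward. Since $V(x)$ is a fixpoint, it equals $[\![\psi_x]\!]_V$. So $t_i=\{\psi: i\in[\![\psi]\!]_V\}$ is a tiling.

Conversely, given a tiling, put $T_\psi=\{i:\psi\in t_i\}$ and $V(x)=T_x$. We show $T_\psi\subseteq[\![\psi]\!]_V$ by induction on $\psi$. For literals, variables, Boolean connectives and modalities this is immediate from the rules. For a binder, the rules and the induction hypothesis give
$$T_{\nu x.\psi_x}\subseteq V(x)\subseteq T_{\psi_x}\subseteq[\![\psi_x]\!]_V .$$
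So $V(x)$ is a post-fixpoint of $\psi_x$ and lies inside the greatest fixpoint, as required. Finally, $0\in T_\varphi$. ∎

A data automaton can check that a tiling exists. The transducer outputs tiles and checks $\varphi\in t_0$, the relation $\to_g$, the letters, and the atoms $\mathcal P,\mathcal S,\mathsf{first}^g,\mathsf{last}^g$. The class automaton checks $\to_c$, $\mathsf{first}^c$ and $\mathsf{last}^c$. Each remembers only the previous tile. A finite run accepts if its last tile contains the relevant $\mathsf{last}^m$, and every infinite run accepts. This proves the first assertion of (B).

### From tilings to counters

A *vector addition system with states* (VASS) has a finite control and finitely many counters over $\mathbb N$. Transitions may increment counters and decrement positive counters. There are no zero tests. We use the following result.

**Reachability theorem** (Mayr, Kosaraju [8]). *It is decidable whether one given configuration of a VASS can reach another.*

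Build a VASS whose states are the tiles, with one counter for each tile. Whenever $t\to_g t'$ and $(\mathcal S\in t\Leftrightarrow\mathcal P\in t')$, allow the following moves from $t$ to $t'$.

- If $\mathcal S\in t$: require $t\to_c t'$ and change no counter.
- If $\mathcal S\notin t$: first, unless $\mathsf{first}^c\in t'$, decrement some counter $r$ with $r\to_c t'$. Then, unless $\mathsf{last}^c\in t$, increment counter $t$.

Runs start with all counters zero, in a tile containing $\varphi,\mathsf{first}^g,\mathsf{first}^c$ but not $\mathcal P$. A run is *good* if:

- each counter is incremented and decremented equally often, possibly infinitely often; and
- if the run is finite, its last tile contains $\mathsf{last}^g$ and $\mathsf{last}^c$ but not $\mathcal S$.

**Lemma 3.** *The state sequences of good runs are exactly the tilings of data words.*

*Proof.* Take a tiling. For each edge $i\mapsto c(i)$ with $c(i)>i+1$, increment counter $t_i$ on leaving $i$ and decrement it on entering $c(i)$. These operations form legal moves. Each decrement is paired with an increment in an earlier move, and every increment is paired. So the run is good.

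Conversely, take a good run $t_0t_1\cdots$. For each counter, pair its $\ell$-th increment with its $\ell$-th decrement. The increment comes first, since counters are nonnegative. If they occur on leaving $i$ and on entering $j$, put $c(i)=j$. Here $j>i+1$, because within one move the decrement precedes the increment. If $\mathcal S\in t_i$, put $c(i)=i+1$.

Then $c$ is a partial injection with $c(i)>i$. So it is the class successor of a data word, whose letters we read off the tiles. By construction:

- $c(i)$ exists exactly when $\mathsf{last}^c\notin t_i$;
- $c^{-1}(i)$ exists exactly when $\mathsf{first}^c\notin t_i$;
- $c(i)=i+1$ exactly when $\mathcal S\in t_i$, equivalently $\mathcal P\in t_{i+1}$;
- $t_i\to_c t_{c(i)}$ whenever $c(i)$ exists.

The remaining atoms are correct by $\to_g$ and the conditions on the first and last tiles. So the run is a tiling. ∎

In a finite run, increments and decrements are equally many exactly when the counters end at zero. Hence the reachability theorem decides satisfiability over finite words.

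### Infinite words

**Lemma 4.** *There is an infinite good run if and only if some run reaches a configuration $(q,\mathbf v)$ and then, by a nonempty path $\pi$, a configuration $(q,\mathbf v')$ such that $\mathbf v\le\mathbf v'$ and every counter positive in $\mathbf v'$ is decremented in $\pi$.*

*Proof.* Given such a run, repeat $\pi$ forever. This is possible because $\mathbf v\le\mathbf v'$. A counter decremented in $\pi$ is decremented infinitely often, hence also incremented infinitely often. Any other counter is zero in both $\mathbf v$ and $\mathbf v'$, so $\pi$ does not touch it and it stays zero. The run is good.

Conversely, take an infinite good run. From some time on, every counter that is decremented only finitely often stays zero. Dickson's lemma says that every infinite sequence in $\mathbb N^d$ has an infinite nondecreasing subsequence. So there are infinitely many later configurations with the same state and nondecreasing vectors. Take the first, and another so late that each remaining counter is decremented in between. ∎

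The condition of Lemma 4 is a reachability question in a VASS with two copies of each counter. It works in three phases.

1. Simulate a run on both copies, up to a guessed configuration $(q,\mathbf v)$.
2. Simulate a nonempty path from $q$ back to $q$ on the second copy only. Keep $q$ and the set $D$ of counters decremented on this path in the finite control. The copies now hold $\mathbf v$ and $\mathbf v'$.
3. Enter a final state. There, for each $r\in D$, one may repeatedly decrement both copies of $r$ together, or the second copy alone.

All counters can be brought to zero exactly when $\mathbf v\le\mathbf v'$ and $\mathbf v'$ vanishes outside $D$. So satisfiability over infinite words is decidable. This proves (B). ∎

## 4. Complements

These remarks are not needed for the theorem.

**Undecidability holds over every fixed alphabet.** If several least fixpoints are allowed, the formula can compute the letters itself. Consider the system
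$$x_e=\iota_e\vee\bigvee_{\delta(\alpha,\beta,\gamma)=e}Y^c(Y^gx_\alpha\wedge x_\beta\wedge X^gx_\gamma)\qquad(e\in\Gamma).$$
Here $\iota_\#=\mathsf{first}^g\vee\mathsf{one}$, $\iota_s=Y^g\mathsf{one}$, $\iota_b=\mathsf{first}^c\wedge Y^gY^g\neg\mathsf{first}^g$, and every other $\iota_e$ is false. Eliminating the variables one at a time (Bekić's principle [9]) expresses the components of the least solution by sentences $\lambda_e$ of the μ-fragment.

In an $(n,k)$-grid with $k\ge2$, induction on $j\le n$ shows that $\lambda_e$ holds at $j$ exactly when $u^k_j=e$. By (∗) and (∗∗), the letter-free sentence
$$X^gX^g\mathsf{first}^c\wedge\Diamond\Big(\big(\textstyle\bigvee_{h\in H}\lambda_h\big)\wedge G(\mathsf{true})\Big)$$
is satisfiable exactly when $M$ halts, over finite and infinite words alike.

**The reachability theorem cannot be avoided.** The argument is that of [4]. Take a VASS in which each transition increments or decrements one counter by one, and use its transitions as letters. The sentence $\nu x.\,\chi\wedge(\mathsf{last}^g\vee X^gx)$ asserts $\chi$ at every position. A fixpoint-free $\chi$ can say that:

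- the letters form a path between two given states;
- each increment has a decrement of the same counter as its class successor;
- each decrement has an increment of the same counter as its class predecessor.

The letter sequences of the finite models are exactly the nonempty runs between those states that start and end with zero counters. General reachability reduces to this case. So any proof of (B) also proves the reachability theorem.
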